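# A short proof of quadratic-vertex kernels for packing subdivided stars

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $S_{a,b}$ be the subdivided star with $a$ branches of length 1 and $b$ branches of length 2. Koana and Kumabe gave kernels for $S_{a,b}$-Packing with $O(k^2)$ vertices and $O(k^3)$ edges in three special cases, and with $O(k^4)$ vertices and $O(k^6)$ edges whenever $a\ge1$. We prove both theorems by one short argument, which gives $O(k^2)$ vertices and $O(k^3)$ edges in all these cases. The algorithm consists of greedy choices and one maximum bipartite matching. The only theorem it relies on is Kőnig's.

## 1. Introduction

Fix a graph $H$ with $h$ vertices. The problem *$H$-Packing* asks whether a graph $G$ contains $k$ disjoint copies of $H$. Copies need not be induced, and "disjoint" means vertex-disjoint. A *kernel* is a polynomial-time algorithm that returns an equivalent instance whose size is bounded in terms of $k$.

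The tree $S_{a,b}$ consists of a centre with $a$ branches of length 1 and $b$ branches of length 2, where $a+b\ge1$. For example, $S_{1,1}=P_4$ and $S_{0,2}=P_5$.

### Previous results

Kernels for Set Packing give $O(k^{h-1})$ vertices and $O(k^h)$ edges for every $H$ [1, 6]. Ordinary stars have kernels with $O(k)$ vertices [2, 8]. Dell and Marx [4] obtained $O(k^{2.5})$ edges for $P_4$, and an exponent independent of the length for all paths.

For subdivided stars in general, the best known bounds are the main results of Koana and Kumabe [7, Theorems 1.1 and 1.2]:

- **(A)** If $b=1$ or $(a,b)\in\{(0,2),(1,2)\}$, there is a kernel with $O(k^2)$ vertices and $O(k^3)$ edges.
- **(B)** If $a\ge1$, there is a kernel with $O(k^4)$ vertices and $O(k^6)$ edges.

Their constants are polynomial in $h$. I know of no other proof of these theorems.

### What is new

**Theorem 1.** *Let $H=S_{a,b}$, where $a\ge1$ or $b\le2$. Then $H$-Packing has a kernel with $O(h^6k^2)$ vertices and $O(h^7k^3)$ edges. The implied constants are absolute.*

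This contains (A), and it halves both exponents in (B).

The proof of (A) and (B) in [7] has four separate first stages, for $P_5$, $S_{1,2}$, $S_{a,1}$ and the general case. It uses three structure lemmas for $H$-free graphs, six reduction rules, two applications of the expansion lemma, and a count over eleven types of paths.

We replace all four first stages by one construction: grow a maximal subdivided star greedily at *every* vertex. Its maximality, property (1) below, is used twice in Lemma 2. It first gives $O(k^2)$ vertices that cover all edges of all copies of $H$. It then shows that only $O(k^2)$ *pairs* of these vertices matter, whereas the proof of (B) uses all $O(k^4)$ pairs.

Three ideas are adapted from [7]: deleting the centre of a very large subdivided star, matching small sets to common neighbours, and moving the centre of a copy to one of its neighbours. The matching step is a crown reduction [3], used earlier for triangle packing and set packing in [5, 1].

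Section 2 is the complete proof of Theorem 1. Section 3, which is not needed for it, treats the remaining patterns studied in [7].

## 2. Proof of Theorem 1

We use Kőnig's theorem in this form: *if $M$ is a maximum matching of a bipartite graph, then some vertex cover consists of exactly one end of each edge of $M$.*

### The algorithm

**Step 1: greedy choices.** Choose a maximal family of disjoint copies of $H$. If it has at least $k$ members, return a trivial yes-instance. Otherwise let $C$ be its vertex set. Then $|C|\le h(k-1)$, and $G-C$ contains no copy of $H$.

A *leg* at a vertex $v$ is an edge of $G-(C\cup\{v\})$ with an end adjacent to $v$. For every $v\in V(G)$, choose a maximal family of disjoint legs at $v$. Let $A(v)$ consist of $v$ and the ends of these legs. By maximality,

$$
\text{if } vxy \text{ is a path in } G \text{ and } x,y\notin C,\text{ then } x\in A(v)\text{ or } y\in A(v). \tag{1}
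$$

The vertex $v$ and any $h$ disjoint legs at $v$ contain a copy of $H$. So if $v\notin C$, its family has fewer than $h$ legs.

If the family of some $v\in C$ has at least $hk$ legs, restart with $(G-v,k-1)$. This instance is equivalent. Indeed, deleting $v$ destroys at most one copy in a packing. Conversely, $k-1$ copies in $G-v$ meet at most $h(k-1)$ of the legs, which leaves $h$ legs for one more copy.

When no restart is needed, we have

$$
|A(v)|\le 2hk\quad(v\in C),\qquad |A(v)|\le 2h\quad(v\notin C). \tag{2}
$$

**Step 2: four rounds of growth.** Put

$$
W_0=C,\qquad W_{i+1}=\bigcup_{v\in W_i}A(v),\qquad W=W_4 .
$$

These sets increase with $i$, because $v\in A(v)$. Let

$$
\mathcal T=\bigl\{\{u,v\}:u,v\in C\bigr\}\ \cup\ \bigl\{\{u,v\}:u\in W_3,\ v\in A(u)\bigr\},
$$

where $u=v$ is allowed. The members of $\mathcal T$ are nonempty subsets of $W$.

**Step 3: one matching.** A *label* is a pair $(T,y)\in\mathcal T\times V(H)$. Form a bipartite graph $B$ between the labels and $V(G)\setminus W$, joining $(T,y)$ to $x$ when $T\subseteq N_G(x)$. Compute a maximum matching $M$ of $B$. Return $(G',k)$, where $G'$ is the subgraph of $G$ induced by $W$ and the vertices matched by $M$.

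Since $H$ is fixed and each restart deletes a vertex, the algorithm runs in polynomial time.

### Size

By (2), every set $U\subseteq V(G)$ satisfies
$$\sum_{v\in U}|A(v)|\le 2h^2k^2+2h|U|.$$
Hence $|W_i|=O(h^{i+1}k^2)$ for $i\le 4$, and $|\mathcal T|=O(h^5k^2)$. So $G'$ has
$$n\le |W|+h|\mathcal T|=O(h^6k^2)$$
vertices.

A graph of minimum degree at least $h$ contains every tree on $h$ vertices, by greedy embedding. Thus every nonempty subgraph of $G'-C$ has a vertex of degree less than $h$, and $G'-C$ has at most $hn$ edges. Therefore $G'$ has at most $(|C|+h)n\le hkn=O(h^7k^3)$ edges.

### Correctness

**Lemma 2.** *Let $P$ be a copy of $H$ in $G$, and let $x\in V(P)\setminus W$. If $u,v$ are neighbours of $x$ in $P$, possibly equal, then $\{u,v\}\in\mathcal T$.*

*Proof.* If an edge $pq$ meets $W_i$, then every adjacent edge $qr$ meets $W_{i+1}$. Indeed, either $qr$ already meets $W_i$, or $p\in W_i$ and $q,r\notin C$, in which case (1) applies.

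Some edge of $P$ meets $W_0=C$, and any two edges of $P$ lie on a path with at most four edges. So every edge of $P$ meets $W_3$. In particular, $u,v\in W_3$.

If $u=v$ or $u,v\in C$, we are done. Otherwise, say $v\notin C$, and apply (1) to the path $uxv$. Since $A(u)\subseteq W$ and $x\notin W$, we get $v\in A(u)$. ∎

As $G'$ is a subgraph of $G$, it remains to turn $k$ disjoint copies of $H$ in $G$ into $k$ disjoint copies in $G'$.

Let $K$ be the vertex cover of $B$ given by Kőnig's theorem, and put $X=V(G)\setminus(W\cup K)$. All members of $K$ are matched, so every vertex of $G$ outside $X$ belongs to $G'$. Moreover,

$$
\text{every label adjacent to a vertex of }X\text{ is matched to a vertex of }X, \tag{3}
$$

because such a label lies in $K$, and so has a mate outside $K$.

Let $P$ be one of the $k$ copies. Call a homomorphism (an edge-preserving map) $\varphi:H\to P$ *good* if

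- no vertex outside $X$ has two preimages, and
- $\varphi(N_H(y))\in\mathcal T$ whenever $\varphi(y)\in X$.

**Folding: a good map exists.** If all vertices of $P$ in $X$ have degree at most 2 in $P$, then any isomorphism $H\to P$ is good by Lemma 2.

Otherwise the centre $z$ of $P$ lies in $X$ and has degree $a+b\ge3$. The hypothesis of the theorem then gives $a\ge1$. One colour class of the tree $H$ consists of the centre and the ends of the $b$ long branches. It has $b+1\le a+b$ vertices, so we can map it injectively into $N_P(z)$. Map the whole other class, whose vertices have degree 1 or 2, to $z$. By Lemma 2, $N_P(z)\subseteq W$ and this map is good.

**Unfolding: good maps give a packing in $G'$.** Let $\varphi:H\to P$ be good. For each $y$ with $\varphi(y)\in X$, the label $(\varphi(N_H(y)),y)$ is adjacent to $\varphi(y)$ in $B$. By (3) it has a mate in $X$. Move the image of $y$ to this mate.

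The neighbours of a moved vertex are mapped into $W$, so they do not move, and the mate is adjacent to all their images. Thus the new map is a homomorphism into $G'$. It is also injective. Unmoved vertices have distinct images outside $X$, while moved vertices have distinct labels and hence distinct images inside $X$. We obtain a copy $P'$ of $H$ in $G'$.

Outside $X$, the copy $P'$ uses only vertices of $P$. Inside $X$, it uses only mates of labels $(T,y)$ with $\emptyset\ne T\subseteq V(P)$. So disjoint copies $P$ yield disjoint copies $P'$. This proves Theorem 1. ∎

*Remark.* For $b=1$, paths in $H$ have at most three edges, so $W_2,W_3$ can replace $W_3,W_4$. This gives $O(h^5k^2)$ vertices and $O(h^6k^3)$ edges. These are within the bounds $O(h^6k^2)$ and $O(h^7k^2+h^6k^3)$ of [7] for this case, so nothing is lost in the dependence on $H$ either.

## 3. The remaining patterns

Step 3 and the unfolding argument do not depend on the shape of $H$. Taking each $\varphi$ to be an isomorphism, they give the following.

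**Observation 3.** *Let $H$ be any graph, $W\subseteq V(G)$, and $\mathcal T$ a family of nonempty subsets of $W$. Step 3 returns an induced subgraph $G'$ with at most $|W|+h|\mathcal T|$ vertices. Suppose $G$ has $k$ disjoint copies $P$ of $H$, each satisfying $N_P(x)\in\mathcal T$ for all $x\in V(P)\setminus W$. Then $G'$ has $k$ disjoint copies of $H$.*

### Stars with no short branch

For $S_{0,b}$ with $b\ge3$, the method of [7] gives only the generic bound of $O(k^{2b})$ vertices.

**Theorem 4.** *For fixed $b\ge3$, $S_{0,b}$-Packing has a kernel with $O(k^b)$ vertices and $O(k^{b+1})$ edges.*

*Proof.* Change only $\mathcal T$ in the algorithm. It now consists of all sets $T$ of at most $b$ vertices such that

- $u\in T\subseteq C\cup A(u)$ for some $u\in C$, or
- $u\in T\subseteq A(u)$ for some $u\in W_3\setminus C$.

By (2), $|\mathcal T|=O(k\cdot k^{b-1}+k^2)=O(k^b)$.

Let $P$ be a copy and $x\in V(P)\setminus W$. The proof of Lemma 2 shows that $N_P(x)\subseteq W_3$, and that $N_P(x)\setminus C\subseteq A(u)$ for every $u\in N_P(x)$. Choosing $u\in C$ if possible, we get $N_P(x)\in\mathcal T$. Apply Observation 3, and count edges as before. ∎

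The exponent must grow with $b$. Unless $\mathrm{NP}\subseteq\mathrm{coNP/poly}$, this problem has no compression to $O(k^{b-\varepsilon})$ bits for any $\varepsilon>0$ [7, Theorem 1.3]. The proof in [7] is already short, and I recall it unchanged.

Dell and Marx [4] prove the same lower bound for deciding whether a $b$-uniform hypergraph on a set $U$ of $bk$ elements has a perfect matching. Take its incidence graph and attach a leaf to each element of $U$. A perfect matching gives $k$ disjoint copies of $S_{0,b}$. Conversely, a copy uses $b+1$ elements of $U$ if its centre is in $U$, and $b$ otherwise. So $k$ disjoint copies are all centred at hyperedges, and these hyperedges partition $U$.

Together with Theorem 1, this shows that, under the same hypothesis, deleting one leaf of the pattern already makes compression harder for the pair $S_{1,4},S_{0,4}$. The example in [7] is $S_{1,7},S_{0,7}$.

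### The paw

The *paw* is a triangle with a pendant edge. Koana and Kumabe obtain $O(k^2)$ vertices and $O(k^4)$ edges [7, Theorem 1.4]. The proof below shortens their argument and saves a factor of $k$ in the number of edges.

**Theorem 5.** *Paw-Packing has a kernel with $O(k^2)$ vertices and $O(k^3)$ edges.*

*Proof.* Choose $C$ as in Step 1. A *petal* at $c\in C$ is an edge of $G-c$ with both ends adjacent to $c$, or a triangle of $G-c$ with a vertex adjacent to $c$. The vertex $c$ and any two disjoint petals contain a paw.

For each $c\in C$, choose a maximal family of disjoint petals. If it has at least $4k$ members, restart with $(G-c,k-1)$, which is equivalent as before. Otherwise let $A(c)$ consist of $c$, the vertices of these petals, and any $\min(4k,\deg c)$ neighbours of $c$.

Since $G-C$ has no paw, its triangles are components, and so are disjoint. Let $W$ be the union of the sets $A(c)$ and of the triangles of $G-C$ that meet them. Let $\mathcal T$ consist of the singletons of $W$ and the pairs $\{c,v\}$ with $c\in C$ and $v\in A(c)$. Both $W$ and $\mathcal T$ have size $O(k^2)$. Run Step 3.

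*Vertices.* We adjust the paws of a packing of size $k$, one at a time, to satisfy Observation 3. A paw whose triangle lies in $W$ needs no change. This includes every paw whose triangle misses $C$: its pendant vertex is then some $c\in C$, so the triangle is a petal at $c$ and meets $A(c)$.

Any other paw has a triangle $cvx$ with $c\in C$ and $x\notin W$. The petal $vx$ meets $A(c)$, so $\{c,v\}\in\mathcal T$. Since $x\notin A(c)$, the set $A(c)$ contains $4k$ neighbours of $c$. The triangle and the other paws use at most $4k-2$ of them. Replace the pendant edge by an edge from $c$ to an unused one. Now $x$ is the paw's only vertex outside $W$, and its neighbourhood in the paw is $\{c,v\}$. Thus $(G',k)$ is an equivalent instance with $O(k^2)$ vertices.

*Edges.* In $G'$, keep only the following $O(k^3)$ edges:

- the edges that meet $C$ or lie in a triangle of $G'-C$;
- at each vertex, $4k$ incident edges (all, if there are fewer);
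- for each $c\in C$ and $v\in A(c)\setminus\{c\}$, the edges from $v$ to $4k$ common neighbours of $c$ and $v$ (all, if there are fewer).

Repair a packing of size $k$ in $G'$ one paw at a time. Suppose its triangle has lost an edge $vx$. Then the third vertex is some $c\in C$, and we may assume $v\in A(c)$ because $vx$ is a petal. So $4k$ common neighbours of $c$ and $v$ were chosen. Two of them avoid the other paws and form, with $c$ and $v$, a paw of kept edges.

If only the pendant edge was lost, its end in the triangle has $4k$ kept edges. One of them leads outside the triangle and the other paws, and replaces it. ∎

## References

1. F. N. Abu-Khzam. An improved kernelization algorithm for $r$-Set Packing. *Inf. Process. Lett.* 110 (2010), 621–624.
2. J. Chen, H. Fernau, P. Shaw, J. Wang, Z. Yang. Kernels for packing and covering problems. *Theor. Comput. Sci.* 790 (2019), 152–166.
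3. B. Chor, M. Fellows, D. Juedes. Linear kernels in linear time, or how to save $k$ colors in $O(n^2)$ steps. *WG 2004*, LNCS 3353, 257–269.
4. H. Dell, D. Marx. Kernelization of packing problems. *SODA 2012*, 68–81. Full version: arXiv:1812.03155.
5. M. Fellows, P. Heggernes, F. Rosamond, C. Sloper, J. A. Telle. Finding $k$ disjoint triangles in an arbitrary graph. *WG 2004*, LNCS 3353, 235–244.
6. M. Fellows, C. Knauer, N. Nishimura, P. Ragde, F. Rosamond, U. Stege, D. Thilikos, S. Whitesides. Faster fixed-parameter tractable algorithms for matching and packing problems. *Algorithmica* 52 (2008), 167–176.
7. T. Koana, S. Kumabe. Kernelization for $H$-Packing revisited. *ESA 2026*, LIPIcs 388. Full version: arXiv:2607.14779.
8. M. Xiao. On a generalization of Nemhauser and Trotter's local optimization theorem. *J. Comput. Syst. Sci.* 84 (2017), 97–106.
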